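\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[equation]{Claim}

\newcommand{\nC}{\mathbb{C}}
\newcommand{\nQ}{\mathbb{Q}}
\newcommand{\nA}{\mathbb{A}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Log canonical thresholds of generic links]{Log canonical thresholds of generic links: sharp bounds and failure of stabilization}
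\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a generic link of a reduced subscheme $X$ of pure codimension $c$ in a nonsingular affine variety. Niu proved that $\lct(Y)\geq\lct(X)$. We strengthen this lower bound, decide when it is an equality, and prove the sharp opposite inequality $\lct(Y)\leq\lct(X)+1$. For $c=2$ we compute the thresholds of all iterated generic links, and find that they stabilize. For every $c\geq3$ we show that they need not stabilize and that their limit is not an invariant of linkage. In particular there are varieties in the linkage class of a complete intersection none of whose iterated generic links has rational singularities.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $A=\Spec R$ be a nonsingular affine variety over $\nC$, and let $X\subset A$ be a nonempty reduced subscheme of pure codimension $c\geq2$, with ideal $I=(f_1,\dots,f_t)$. Take a $c\times t$ matrix $U$ of variables and put
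$$R_1=R[U],\qquad \alpha_i=U_{i1}f_1+\dots+U_{it}f_t\quad(1\leq i\leq c).$$
The \emph{generic link} of $X$, in the sense of Huneke and Ulrich \cite{HU85,HU87}, is the subvariety $Y$ of $A_1=\Spec R_1$ with ideal $I_Y=(\alpha_1,\dots,\alpha_c):IR_1$. Repeating the construction gives $Y_0=X$, $Y_1=Y$, $Y_2,\dots$, where $Y_n\subset A_n=\Spec R_n$ has ideal $I_n$.

The main theorem of Niu \cite[Theorem 1.1]{Niu}, in whose terminology this is Situation A, describes the Grauert--Riemenschneider sheaf of $Y$ and gives the inequality
$$\lct(A_1,Y)\geq\lct(A,X).$$
Ishii and Niu \cite{IN} extended the inequality to general residual intersections. Kim, Miller and Niu \cite{KMN} proved that it is an equality for generic determinantal varieties, and computed examples in codimension two where it is strict. Pandey \cite{Pan} found a condition on initial ideals under which all the $Y_n$ have threshold $c$. We ask how far the threshold can move for an arbitrary $X$, and what happens to it under iteration.

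The answers involve the following ideals of $R$. Let $\fd_n$ be generated by the coefficients of the elements of $I_n$, regarded as polynomials over $R$. Equivalently, $\fd_n$ is the sum of all ideals reached from $I$ by $n$ successive links (Lemma \ref{special}). We have $I=\fd_0\subseteq\fd_1\subseteq\cdots$. Put $\fd=\fd_1$ and $\fd_\infty=\bigcup_n\fd_n$. These two ideals have appeared before: $\fd/I$ is the lci-defect ideal of $X$ (see \cite{dFD}), and the sum of all ideals in a linkage class was studied in the local setting by Johnson and Mantero \cite{JM}. Our main theorem is the following, in which $\sI$ denotes a multiplier ideal.

\begin{theorem}\label{main}
Put $\lambda=\lct(A,X)$ and $\delta=\lct(\fd)\in[\lambda,\infty]$. Then
$$\min\Big\{c,\ \delta,\ \lambda+1-\frac{\lambda}{\delta}\Big\}\ \leq\ \lct(A_1,Y)\ \leq\ \min\{c,\ \delta,\ \lambda+1\}.$$
More precisely, for $0<s<c$ and $\sigma=\min\{s,1\}$ we have
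\begin{equation}\label{sandwich}
\sI(I^{s-\sigma}\fd^{\sigma})\ \subseteq\ \sI(I_Y^s)\cap R\ \subseteq\ \sI(I^{s-\sigma})\cap\sI(\fd^s).
\end{equation}
The first inclusion is an equality if $s\leq1$ or if $\omega_X$ is invertible.
\end{theorem}

In particular the theorem computes $\lct(A_1,Y)$ exactly when $X$ is Gorenstein. The bound $\lambda+1$ comes from a divisibility property of the equations of $Y$, which we obtain by linking a second time (Claim \ref{minors}).

\begin{corollary}\label{cor}
We have $\lambda\leq\lct(A_1,Y)\leq\lambda+1$. The first inequality is an equality if and only if $\lambda=\min\{c,\delta\}$. If $X$ is a local complete intersection, then $\lct(A_1,Y)=\min\{c,\lambda+1\}$, so the constant $1$ is optimal.
\end{corollary}

The thresholds of the $Y_n$ form a nondecreasing sequence bounded by $c$. Its limit $\lct_\infty(A,X)$ was introduced in \cite[Remark 3.11]{Niu}. If the variables are replaced by general scalars, the ambient dimension stays fixed, and Ein observed that the ascending chain condition then forces the sequence to stabilize \cite[Remark 3.14]{Niu}. For generic links the dimension grows. The next two theorems show that stabilization holds for all $X$ of codimension $c\geq 2$ precisely when $c=2$. In that case we determine the whole sequence, with no Cohen--Macaulay hypothesis.

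\begin{theorem}\label{two}
Let $c=2$ and $n\geq1$. Then
$$\sI(I_n^s)\cap R=\begin{cases}\sI(\fd_n^s)&\text{if }0<s\leq1,\\[2pt] \sI\big(\fd_n^{2-s}(\fd_{n-1}\fd_{n+1})^{s-1}\big)&\text{if }1\leq s<2.\end{cases}$$
Thus $\lct(A_n,Y_n)$ is the supremum of the $s<2$ for which the right hand side is $R$. If $I$ is generated by $t$ elements, it equals $\min\{2,\lct(\fd_\infty)\}$ for all $n\geq t$.
\end{theorem}

\begin{theorem}\label{three}
Let $c\geq3$ and $\epsilon>0$. For every $X$ there are an integer $l$ and a subvariety $X'\subset A\times\nA^l$, joined to $X\times\nA^l$ by finitely many geometric links, such that
\begin{enumerate}
\item $\lct_\infty(A\times\nA^l,X')<\epsilon$;
\item the thresholds of the iterated generic links of $X'$ increase strictly infinitely often.
\end{enumerate}
\end{theorem}

So for $c\geq3$ the limit is not an invariant of linkage, even in the class of a linear subspace. For $c\geq3$ we do not determine its value in general, and when $\omega_X$ is not invertible Theorem \ref{main} need not determine $\lct(A_1,Y)$.

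Section 2 collects the tools from linkage and valuation theory. Theorem \ref{main} is proved in Section 3. Section 4 contains the proofs of Theorems \ref{two} and \ref{three}, with applications to rational singularities and to a question of \cite{KMN}.

\section{Generic linkage, valuations and multiplier ideals}

\noindent Let $S$ be the coordinate ring of a nonsingular affine variety. We call a $c$-tuple $\beta$ in $S$ \emph{regular} if $(\beta)$ has height at least $c$. The unit ideal is allowed here, and is counted among the unmixed ideals of height $c$. If an ideal has height at least $c$, then $c$ general $\nC$-linear combinations of its generators form a regular tuple. If $J$ is unmixed of height $c$ and $\beta\subset J$ is regular, then $J'=(\beta):J$ is a \emph{link} of $J$. It is unmixed of height $c$, and $(\beta):J'=J$ \cite{PS}.

The generic links $Y_n$, $n\geq1$, are integral, and $Y_n$ is geometrically linked to the inverse image of $Y_{n-1}$ in $A_n$ \cite[2.5, 2.6]{HU85}. We write $U^n$ and $\alpha^n$ for the matrix of variables and the regular tuple used at the $n$-th step. Adding a redundant generator $\sum b_jf_j$ amounts to adjoining $c$ variables and substituting $U_{ij}+b_jU_{i,t+1}$ for $U_{ij}$. Hence $\fd_n$, $\sI(I_n^s)\cap R$ and $\lct(A_n,Y_n)$ do not depend on the generating sets used (cf.\ \cite[2.4]{HU85}). Zero generators are permitted. Since the generators of $I_n$ are the coefficients of $\alpha^{n+1}$, we have $\fd_n\subseteq\fd_{n+1}$.

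We compare different links of $J$ through the module $E(J)=\Ext^c_S(S/J,S)$. Let $\beta\subset J$ be any $c$-tuple, regular or not. The surjection $S/(\beta)\to S/J$ lifts, uniquely up to homotopy, to a map from the Koszul complex $K(\beta)$ to a free resolution of $S/J$. Pulling back $\xi\in E(J)$ gives a class
$$\langle\xi,\beta\rangle\in H^c(K(\beta)^*)=S/(\beta).$$
The following facts are standard.

\begin{lemma}\label{pairing}
\begin{enumerate}
\item If $\gamma=M\beta$ for a $c\times c$ matrix $M$, then $\langle\xi,\gamma\rangle=\det M\cdot\langle\xi,\beta\rangle$ in $S/(\gamma)$.
\item If $\beta$ is regular, then $\xi\mapsto\langle\xi,\beta\rangle$ is an isomorphism $E(J)\to((\beta):J)/(\beta)$.
\item There are alternating $c$-forms $g_1,\dots,g_r$ on $R^t$, one for each member of a generating set of $E(I)$, such that $I_Y=(\alpha,g_1(U),\dots,g_r(U))$. Here $g(U)=g(U_1,\dots,U_c)$ is the value on the rows of $U$. If $\mathbf e_j$ is the $j$-th basis vector of $R^t$, each $g=g_k$ satisfies
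\begin{equation}\label{cocycle}
f_j\,g(U)=\sum_{i=1}^c\alpha_i\,g(U_1,\dots,U_{i-1},\mathbf e_j,U_{i+1},\dots,U_c).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compose with the map $K(\gamma)\to K(\beta)$ given by the exterior powers of $M$. The product is well defined because $\det M\cdot(\beta)\subseteq(\gamma)$. In (2) the map is the natural one from $\Ext^c(S/J,S)$ to $\Ext^c(S/(\beta),S)$, and on $S/(\beta)$-modules the functor $\Ext^c_S(-,S)$ is isomorphic to $\operatorname{Hom}(-,S/(\beta))$.

For (3), map $K(f_1,\dots,f_t)$ to a free resolution of $R/I$, and let $g_k$ be the pullback of a cocycle representing the generator $\xi_k$. The matrix $U$ induces a map $K(\alpha)\to K(f)\otimes R_1$, so $g_k(U)$ represents $\langle\xi_k,\alpha\rangle$. Now apply (2) to $E(IR_1)=E(I)\otimes R_1$. Formula \eqref{cocycle} says that $g$ vanishes on the Koszul boundary of $\mathbf e_j\wedge U_1\wedge\dots\wedge U_c$.
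\end{proof}

That generic links specialize to arbitrary ones is due to Huneke and Ulrich in the Cohen--Macaulay case \cite[2.14]{HU87}; see \cite{HV} for the removal of that hypothesis. We include a proof of the form we need.

\begin{lemma}\label{special}
The ideal $\fd_n$ is the sum of all ideals of $R$ obtained from $I$ by $n$ successive links.
\end{lemma}

\begin{proof}
Let $\phi:R_n\to R$ be an $R$-algebra map such that $\phi\alpha^1,\dots,\phi\alpha^n$ are regular, and regard all the $I_k$ as ideals of $R_n$. We show by induction that $\phi(I_k)$ is the link $(\phi\alpha^k):\phi(I_{k-1})$. To start at $k=0$, choose a regular $\alpha^0\subset I$ in $R$ and put $I_{-1}=(\alpha^0):I$.

Assume the statement for $k<n$, and write $\alpha=\alpha^k$, $\beta=\alpha^{k+1}$, $\bar J=\phi(I_k)$. Then $(\phi\alpha):\bar J=\phi(I_{k-1})$, and clearly $\phi(I_{k+1})\subseteq(\phi\beta):\bar J$. Let $\gamma$ consist of $c$ general linear combinations of the products $\alpha_i\beta_j$. Then $\phi\gamma$ is regular, and $\gamma=M\alpha=N\beta$ for some matrices $M$ and $N$.

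Let $y\in(\phi\beta):\bar J$. It represents $\langle\bar\xi,\phi\beta\rangle$ for some $\bar\xi\in E(\bar J)$. The class $\langle\bar\xi,\phi\alpha\rangle$ is represented by $\phi(x)$ for some $x\in I_{k-1}$. In turn $x$ represents $\langle\xi,\alpha\rangle$ for some $\xi\in E(I_k)$. Let $x'\in I_{k+1}$ represent $\langle\xi,\beta\rangle$. Lemma \ref{pairing}(1), applied in $R_n$ and in $R$, gives
$$\phi(\det N)\,\phi(x')\equiv\phi(\det M)\,\phi(x)\equiv\phi(\det N)\,y\pmod{\phi\gamma}.$$
By Lemma \ref{pairing}(1) and (2), multiplication by $\phi(\det N)$ embeds $((\phi\beta):\bar J)/(\phi\beta)$ in $R/(\phi\gamma)$. So $y\equiv\phi(x')$ modulo $(\phi\beta)$, and the induction is complete.

Given a chain of $n$ links starting at $I$, we can now choose $\phi(U^1),\dots,\phi(U^n)$ in turn so that the $\phi\alpha^k$ are the linking tuples. The last ideal of the chain is then $\phi(I_n)\subseteq\fd_n$. Conversely, the scalar values of $(U^1,\dots,U^n)$ for which all the $\phi\alpha^k$ are regular form a Zariski dense set. The values of a polynomial on such a set have the same $\nC$-span as its coefficients.
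\end{proof}

By a \emph{valuation on $R$} we mean either the trivial valuation or a divisorial one, $v=q\ord_E$, where $q$ is a positive integer and $E$ is a prime divisor on a nonsingular birational model $B\to A$. Its log discrepancy $\ld(v)$ is $0$ in the first case and $q(1+\ord_EK_{B/A})$ in the second. We write $\sO_v$ for its valuation ring. Recall from \cite[Chapter 9]{Laz} that $h\in\sI(\mathfrak a^p\mathfrak b^{p'})$ if and only if
$$v(h)+\ld(v)>p\,v(\mathfrak a)+p'\,v(\mathfrak b)\quad\text{for all divisorial }v,$$
and that $\lct(\mathfrak a)=\min_v\ld(v)/v(\mathfrak a)$, with $\lct(R)=\infty$.

Let $S$ be a polynomial ring over $R$. A valuation on $S$ restricts to a valuation on $R$ \cite[Lemma 4.1]{BHJ}. The \emph{Gauss extension} of $v$ assigns to a polynomial the least value of its coefficients. We denote it by $v$ again. It has the same log discrepancy, and $v(I_n)=v(\fd_n)$.

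\begin{lemma}\label{val}
Let $v$ be a valuation on $R$, and write $S\otimes_R\sO_v=\sO_v[T]$, where $T$ is any system of polynomial coordinates over $\sO_v$. Let $w$ be a valuation on $S$ extending $v$, and let $P\in\sO_v[T]$ have nonzero reduction $\bar P$ over the residue field of $v$.
\begin{enumerate}
\item If the leading monomial of $\bar P$ in some monomial order is squarefree, then $\ld(w)-\ld(v)\geq w(P)$.
\item We have $\ld(w)\geq\ld(v)$, with equality only if $w$ is the Gauss extension.
\item Suppose $v$ is divisorial and $T=T'\sqcup T''$. Let $\sO'$ be the valuation ring of the Gauss extension to $\sO_v[T']$, and let $z_1,\dots,z_l$ be affine linear coordinates of $\sO'[T'']$ over $\sO'$. For any integers $k_i\geq0$ there is a valuation $w'$ on $S$, equal to $v$ on $\sO'$, with $w'(z_i)=k_i$ and $\ld(w')=\ld(v)+\sum k_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=q\ord_E$, and shrink $B$ around the generic point of $E$. We may assume that $E$ is nonsingular, that $T$ identifies $B\times_A\Spec S$ with a product $B\times\nA$, that the coefficients of $P$ are regular on $B$, and that those which survive in $\bar P$ are invertible. For a closed point $p\in E$, the restriction $P_p$ of $P$ to $\{p\}\times\nA$ then involves the same monomials as $\bar P$.

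Suppose $(\nA,\theta\Div P_p)$ is log canonical for all such $p$. Inversion of adjunction \cite{Kaw} says that if $H$ is a nonsingular divisor in a nonsingular variety $Z$, and $D\geq0$ does not contain $H$, then $(Z,H+D)$ is log canonical near $H$ if and only if $(H,D|_H)$ is log canonical. Apply it successively to local coordinates at $p$, one of which defines $E$. We find that $(B\times\nA,E\times\nA+\theta\Div P)$ is log canonical near $E\times\nA$. Evaluating at $w$ and adding $v(K_{B/A})$ gives
\begin{equation}\label{theta}
\ld(w)\geq\ld(v)+\theta\,w(P).
\end{equation}
If $v$ is trivial, the same argument applies with $B$ open in $A$, with $p\in B$, and with $E$ omitted.

In case (1), a translation of $\nA$ does not change the leading monomial of $P_p$, and a one-parameter scaling of the variables degenerates any polynomial to its leading term. Semicontinuity of the log canonical threshold \cite[9.5.D]{Laz} shows that we may take $\theta=1$.

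In general we may take $\theta=1/\max\{1,\deg\bar P\}$, since a divisor of multiplicity at most one everywhere is log canonical. Hence $\ld(w)\geq\ld(v)$. If equality holds, \eqref{theta} gives $w(P)=0$ whenever $\bar P\neq0$, which proves (2).

For (3), let $\pi$ be a uniformizer of $\sO_v$. The localization of $\sO'[z]$ at $(\pi,z)$ is a local ring of $B\times\nA$ with regular parameters $\pi,z_1,\dots,z_l$. Take the monomial valuation with weights $q,k_1,\dots,k_l$.
\end{proof}

\section{The first generic link}

\noindent Orders of $I_Y$ along Gauss extensions were computed for determinantal varieties in \cite{KMN}, and squarefree leading terms are the main tool of \cite{Pan}. Here we control all extensions of a valuation, using the fact that over its valuation ring the equations of $Y$ become linear in $c$ of the variables.

Fix a valuation $v$ on $R$ and put $m=v(I)$. Order the generators so that $v(f_1)=m$. Let $U'$ be the matrix $U$ without its first column, and set
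$$u_i=\alpha_i/f_1=U_{i1}+\sum_{j\geq2}U_{ij}f_j/f_1.$$
Then $\sO_v[U]=\sO_v[u,U']$. By \eqref{cocycle} with $j=1$, the generators of $I_Y$ in Lemma \ref{pairing}(3) are
$$\alpha_i=f_1u_i,\qquad g(U)=\sum_{i=1}^cu_i\,g^{(i)},\quad\text{where } g^{(i)}=g(U_1,\dots,U_{i-1},\mathbf e_1,U_{i+1},\dots,U_c).$$
Since $g$ is alternating, $g^{(i)}$ lies in $R[U']$. Thus the column of generators of $I_Y$ equals $b\,u$, where $b$ is a matrix over $R[U']$ with $c$ columns, whose first $c$ rows form $f_1$ times the identity.

\begin{proposition}\label{lower}
Let $w$ be a valuation on $R_1$ extending $v$, and put $y=w(I_Y)$. Then $y\geq v(\fd)$ and
$$\ld(w)-\ld(v)\geq(y-v(\fd))+(c-1)\max\{y-m,0\}.$$
\end{proposition}

\begin{proof}
The first assertion holds because $I_Y\subseteq\fd R_1$. Choose $\psi\in R$ with $v(\psi)=v(\fd)$. Choose a generator $h$ of $I_Y$ with $v(h)=v(\fd)$: take $h=\alpha_c$ if $v(\fd)=m$, and a suitable $h=g(U)$ otherwise. In the second case all the $g^{(i)}$ have the same coefficients up to sign, so $g^{(c)}/\psi$ has nonzero reduction. All monomials of $g^{(c)}$ are squarefree.

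Use a lexicographic order in which $u_c$ is the largest variable. In both cases the leading monomial of the reduction of $h/\psi$ is $u_c$ times a squarefree monomial in $U'$. So Lemma \ref{val}(1) applies to $P=u_1\cdots u_{c-1}h/\psi$. It remains to note that $w(h/\psi)\geq y-v(\fd)$ and $w(u_i)\geq\max\{y-m,0\}$.
\end{proof}

\begin{proposition}\label{upper}
Every divisorial valuation $v$ on $R$ has an extension $w$ to $R_1$ with
$$w(I_Y)=m\qquad\text{and}\qquad\ld(w)\leq\ld(v)+m.$$
If $\omega_X$ is invertible, we can take $\ld(w)=\ld(v)+m-v(\fd)$.
\end{proposition}

\begin{proof}
The main point is the following.

\begin{claim}\label{minors}
Every $c\times c$ minor of $b$ is divisible by $f_1^{c-1}$ in $\sO_v[U']$.
\end{claim}

\textit{Proof of Claim \ref{minors}.} Let $b'$ consist of $c$ rows of $b$, and let $\beta=b'u$ be the corresponding generators of $I_Y$. In $R_1$ we have $f_1\beta=b'\alpha$. Since $f_1\in(\alpha):I_Y$, Lemma \ref{pairing}(2) provides $\xi\in E(I_Y)$ such that $f_1$ represents $\langle\xi,\alpha\rangle$. Let $x\in R_1$ represent $\langle\xi,\beta\rangle$. Computing $\langle\xi,f_1\beta\rangle$ in two ways by Lemma \ref{pairing}(1), we get
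$$f_1^c\,x\equiv f_1\det b'\pmod{f_1\beta}.$$
Apply the map $\sO_v[u,U']\to\sO_v[U']$ which sets $u=0$. It kills $\beta$, and it fixes $f_1$ and $\det b'$. Hence $\det b'=f_1^{c-1}\,x|_{u=0}$, which proves the claim.

\medskip
Let $\sO'$ be the valuation ring of the Gauss extension of $v$ to $R[U']$. Putting $b$ in Smith normal form over $\sO'$, we find linear coordinates $z_i$ of $\sO'[u]$ and elements $p_i\in\sO'$ such that
$$I_Y\sO'[u]=(p_1z_1,\dots,p_cz_c).$$
Put $e_i=v(p_i)$, ordered increasingly. Then $e_1=v(\fd)$. Since the row module of $b$ contains $f_1\sO'^{\,c}$, we have $e_i\leq m$ for all $i$. By the claim, $e_1+\dots+e_c\geq(c-1)m$. Lemma \ref{val}(3) gives an extension $w$ with $w(z_i)=m-e_i$. It satisfies $w(I_Y)=m$ and
$$\ld(w)-\ld(v)=\sum_{i=1}^c(m-e_i)\leq m.$$

If $\omega_X$ is invertible, then $E(I)$ is cyclic at the center of $v$. The row module of $b$ is then generated by $f_1\sO'^{\,c}$ and one further vector. So $e_2=\dots=e_c=m$, and the sum above is $m-v(\fd)$.
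\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Let $0\neq h\in\sI(I^{s-\sigma}\fd^\sigma)$. Let $w$ be a divisorial valuation on $R_1$, let $v$ be its restriction to $R$, and put $y=w(I_Y)$. Since $\sigma\leq1$ and $0\leq s-\sigma\leq c-1$, Proposition \ref{lower} gives
$$w(h)+\ld(w)-sy\geq v(h)+\ld(v)-\sigma v(\fd)-(s-\sigma)v(I).$$
The right hand side is positive if $v$ is divisorial. If $v$ is trivial, the proposition gives $\ld(w)\geq cy$. As $\ld(w)>0$ and $s<c$, we again get $\ld(w)>sy$. Hence $h\in\sI(I_Y^s)$.

Now let $0\neq h\in\sI(I_Y^s)\cap R$, and let $v$ be a divisorial valuation on $R$. Testing on the Gauss extension gives $v(h)+\ld(v)>s\,v(\fd)$. So $h\in\sI(\fd^s)$, which settles the case $s\leq1$. For $s\geq1$, testing on the extension of Proposition \ref{upper} gives
$$v(h)+\ld(v)>(s-1)v(I).$$
If $\omega_X$ is invertible, it gives $v(h)+\ld(v)>(s-1)v(I)+v(\fd)$. This proves \eqref{sandwich} and the cases of equality.

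We have $\lct(A_1,Y)\leq c$, because $Y$ is a variety of codimension $c$. If $s<\lct(A_1,Y)$, the second inclusion in \eqref{sandwich} gives $s<\delta$ and $s-1<\lambda$. This is the upper bound. Conversely, let $s<\min\{c,\delta,\lambda+1-\lambda/\delta\}$. Then $(s-\sigma)/\lambda+\sigma/\delta<1$. Since $v(I)\leq\ld(v)/\lambda$ and $v(\fd)\leq\ld(v)/\delta$ for every $v$, the first ideal in \eqref{sandwich} is $R$. Therefore $s<\lct(A_1,Y)$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
The lower bound of Theorem \ref{main} is at least $\lambda$, and exceeds $\lambda$ if $\lambda<\min\{c,\delta\}$. If $\lambda=\min\{c,\delta\}$, the upper bound equals $\lambda$. On an open set where $I$ is generated by $c$ elements, the generic link formed with these elements contains $\det U$ in its ideal. So for a local complete intersection we have $\fd=R$ and $\delta=\infty$, and the two bounds agree.
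\end{proof}

For instance, this explains the values $\lambda=5/6$ and $\lct(A_1,Y)=11/6$ found in \cite{KMN} for the complete intersection $(x_1^2x_2,x_3^3)$; the proofs in this section use only that $I$ is unmixed.

\section{Iterated generic linkage}

\noindent We begin with codimension two. For Cohen--Macaulay $X$ it is classical that a generic link is obtained by bordering a Hilbert--Burch matrix with variables (cf.\ \cite{PS}). Over a valuation ring the same is true for every $X$, up to a scalar factor.

\begin{proposition}\label{model}
Let $c=2$, let $v$ be a valuation on $R$, and put $\rho=t-1$. There are $\psi\in\Frac(R)^*$ and a diagonal $\rho\times\rho$ matrix $\Delta$ over $\sO_v$, with $\det\Delta\neq0$, having the following property. Let $\Psi_0=(\Delta\mid0)$, of size $\rho\times(\rho+1)$. Let $\Psi_{n+1}$ be obtained from $\Psi_n$ by appending two rows of new variables and transposing. Then, for suitable generating sets of $I_1,I_2,\dots$, the variables in $\Psi_n$ can be identified with part of a coordinate system of $\sO_n=R_n\otimes_R\sO_v$ over $\sO_v$, in such a way that $I_n\sO_n$ is $\psi$ times the ideal of maximal minors of $\Psi_n$.
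\end{proposition}

\begin{proof}
Let $f^n$ be the vector of the $t_n$ chosen generators of $I_n$, and let $M_n\subset R_n^{t_n}$ be its module of syzygies. Put $N_n=M_n^*$, and let $\tau_n:R_n^{t_n}\to N_n$ be the dual of the inclusion. This map has rank $t_n-1$ and kills $f^n$. A bar will denote tensoring with $\sO_n$ and dividing by torsion. We prove the following by induction.
\begin{itemize}
\item[(a)] The module $\bar N_n$ is free, and in suitable bases $\bar\tau_n$ is the direct sum of $\Psi_n$ and an identity matrix.
\item[(b)] Up to a unit of $\sO_n$, the vector $f^n$ is $\psi$ times the vector of signed maximal minors of $\bar\tau_n$.
\end{itemize}
For $n=0$, statement (a) is the Smith normal form, and defines $\Delta$. The two vectors in (b) lie in a kernel of rank one, and this defines $\psi$.

Assume (a) and (b) for $n$. Write $S=R_{n+1}$, $N=N_n\otimes S$, $U=U^{n+1}$ and $\alpha=\alpha^{n+1}$. We have an exact sequence
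\begin{equation}\label{dual}
0\longrightarrow S\xrightarrow{\ f^n\ }S^{t_n}\xrightarrow{\ \tau_n\ }N\longrightarrow E(I_nS)\longrightarrow0.
\end{equation}
It maps to the dual of $K(\alpha)$, inducing the embedding $E(I_nS)\to S/(\alpha)$ with image $I_{n+1}/(\alpha)$. The mapping cone, with one copy of $S$ cancelled, gives an exact sequence
\begin{equation}\label{cone}
0\longrightarrow S^{t_n}\xrightarrow{(\tau_n,U)}N\oplus S^2\longrightarrow I_{n+1}\longrightarrow0,
\end{equation}
in which the basis of $S^2$ maps to $\alpha_2,\alpha_1$ up to sign.

We claim that $\Ext^1(N,S)=0$. Since $E(I_nS)$ is supported in codimension two, \eqref{dual} embeds $\Ext^1(N,S)$ in $\Ext^1(S^{t_n}/Sf^n,S)=S/I_nS$. All associated primes of this module have height two. But $N$ is reflexive, hence free at such primes. The claim follows.

Choose a surjection $P\to N$ from a finite free module, with kernel $L$. As generators of $I_{n+1}$ take the images of a basis of $P\oplus S^2$. Lifting $\tau_n$ to $P$, we get from \eqref{cone} that $M_{n+1}=L\oplus S^{t_n}$. Thus $N_{n+1}=L^*\oplus S^{t_n}$, and $P^*\to L^*$ is surjective by the claim.

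Put $\bar N=\bar N_n\otimes\sO_{n+1}$. It is free, so $P\otimes\sO_{n+1}=L'\oplus\bar N$, where $L'$ is the kernel of the map onto $\bar N$. The module $L'$ is projective over a polynomial ring over a principal ideal domain, hence free by the Quillen--Suslin theorem. Both $\overline{L^*}$ and $L'^*$ are torsion-free quotients of $P^*\otimes\sO_{n+1}$, and they agree over the fraction field. So they are equal. Therefore $\bar N_{n+1}$ is free, and
$$\bar\tau_{n+1}:L'^*\oplus(\bar N^*\oplus\sO_{n+1}^2)\longrightarrow L'^*\oplus\sO_{n+1}^{t_n}$$
is block triangular. Its diagonal blocks are the identity and the transpose of $\binom{\bar\tau_n}{U}$. Passing to the bases in (a) changes the variables $U$ by an invertible linear substitution over $\sO_n$. We can then use the identity blocks to clear the off-diagonal block and the entries of $U$ below the identity block of $\bar\tau_n$. This proves (a) for $n+1$.

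The vector $f^{n+1}$ is proportional to the vector of signed maximal minors of $\bar\tau_{n+1}$. To find the factor, look at the coordinate $\pm\alpha_1=\pm U_1\cdot f^n$. By (b) for $n$, it equals $\psi\det\binom{\bar\tau_n}{U_1}$ up to a unit, and this determinant is the corresponding minor. This proves (b).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{two}}]
Fix $n\geq1$. Appending a zero generator to $I$ appends a diagonal entry $1$ to $\Delta$, so we may assume $\rho\geq n+2$. Let $v$ be a valuation on $R$, and order the numbers $\mu_i=v(\Delta_{ii})$ so that $\mu_1\geq\dots\geq\mu_\rho\geq0$. Put
$$e_1=v(\psi)+\sum_{i>n}\mu_i,\qquad e_2=e_1+\mu_n-\mu_{n+1}.$$
The matrix $\Psi_n$, transposed if $n$ is odd, has the form
$$\begin{pmatrix}(\Delta\mid0)&G\\ H&*\end{pmatrix},$$
where the entries of $G$, $H$ and $*$ are distinct variables. If $n$ is even, $G$ has $n$ columns and $H$ has $n$ rows. If $n$ is odd, $G$ has $n-1$ columns and $H$ has $n+1$ rows. Label the columns of $H$ by $1,\dots,\rho,0$. We use subscripts to select rows of $G$ and superscripts to select columns of $H$.

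Expand a maximal minor, and group the terms according to the set $\Sigma$ of indices $i$ for which $\Delta_{ii}$ is not one of the entries used. If $n$ is even, every row occurs, and the rows in $\Sigma$ take their entries from $G$. If $n$ is odd, every column occurs, and the columns in $\Sigma\cup\{0\}$ take their entries from $H$. In both cases $|\Sigma|\leq n$, and different groups share no monomial. If $|\Sigma|=n$, the group is divisible by $\det G_\Sigma$ for even $n$, and by $\det H^{\Sigma\cup\{0\}}$ for odd $n$.

After multiplication by $\psi$, the nonzero coefficients of the group $\Sigma$ have value $v(\psi)+\sum_{i\notin\Sigma}\mu_i$. This equals $e_1$ for $\Sigma_1=\{1,\dots,n\}$ and $e_2$ for $\Sigma_2=\{1,\dots,n-1,n+1\}$. It is at least $e_2$ for every $\Sigma\neq\Sigma_1$.

\begin{claim}\label{cost}
We have $v(\fd_n)=e_1$. If $w$ extends $v$ to $R_n$ and $y=w(I_n)$, then
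$$\ld(w)-\ld(v)\geq\max\{y-e_1,0\}+\max\{y-e_2,0\}.$$
If $v$ is divisorial, some extension has $y\geq e_2$ and $\ld(w)-\ld(v)=e_2-e_1$.
\end{claim}

\textit{Proof of Claim \ref{cost}.} Let $h_j$ be the maximal minor obtained by deleting the column (for even $n$) or the row (for odd $n$) through $\Delta_{jj}$. Only sets $\Sigma$ containing $j$ occur in $h_j$. For $|\Sigma|=n$, the group is $\pm\prod_{i\notin\Sigma}\Delta_{ii}$ times
$$\det G_\Sigma\cdot\det H^{(\Sigma\setminus\{j\})\cup\{0\}}\quad(n\text{ even}),\qquad\det G_{\Sigma\setminus\{j\}}\cdot\det H^{\Sigma\cup\{0\}}\quad(n\text{ odd}).$$
Thus $v(\psi h_1)=e_1$ and $v(\psi h_{n+1})=e_2$. In particular $v(\fd_n)=e_1$. Let $P_1$ and $P_2$ be obtained by dividing $\psi h_1$ and $\psi h_{n+1}$ by scalars of value $e_1$ and $e_2$.

For $1\leq i\leq\rho$, give weight $\rho+1-i$ to the variables in row $i$ of $G$ and in column $i$ of $H$. Give the other variables weight zero. The group $\Sigma$ of $h_j$ has weight $2\sum_{i\in\Sigma}(\rho+1-i)-(\rho+1-j)$. So the parts of highest weight of $\bar P_1$ and $\bar P_2$ are the groups $\Sigma_1$ and $\Sigma_2$.

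Up to a scalar, the product of these two parts consists of two minors of $G$ (absent if $n=1$) and two minors of $H$. Up to transposition, each pair consists of two distinct maximal minors of a $(k+1)\times k$ matrix of variables. Order the rows of that matrix so that the omitted ones are the first and the last. In a diagonal monomial order, the leading monomials of the two minors are then the products along the diagonal and along the subdiagonal. Refining the weight by these orders, we see that $\bar P_1\bar P_2$ has a squarefree leading monomial. Since $w(P_i)\geq\max\{y-e_i,0\}$, the inequality follows from Lemma \ref{val}(1).

For the last assertion, let $z=\det G_{\Sigma_1}$ if $n$ is even, and $z=\det H^{\Sigma_1\cup\{0\}}$ if $n$ is odd. Apply Lemma \ref{val}(3), with $T''$ a single entry of this determinant, to get $w(z)=e_2-e_1$. Every group in every generator of $I_n\sO_n$ now has value at least $e_2$. This proves the claim.

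\medskip
Let $0<s<2$ and $\sigma=\min\{s,1\}$. For divisorial $v$ the claim gives
$$\min_w\big(\ld(w)-s\,w(I_n)\big)=\ld(v)-\sigma e_1-(s-\sigma)e_2,$$
where $w$ runs over the extensions of $v$. The minimum is attained at the Gauss extension if $s\leq1$, and at the last extension of the claim if $s\geq1$. If a divisorial $w$ is trivial on $R$, the claim gives $\ld(w)\geq2w(I_n)$, so $\ld(w)>s\,w(I_n)$. Hence $h\in R$ lies in $\sI(I_n^s)$ if and only if $v(h)+\ld(v)>\sigma e_1+(s-\sigma)e_2$ for all divisorial $v$.

By the first assertion of the claim, and by Proposition \ref{model} for $k=0$, we have
\begin{equation}\label{values}
v(\fd_k)=v(\psi)+\sum_{i>k}\mu_i\qquad(k\geq0).
\end{equation}
Thus $e_1=v(\fd_n)$ and $e_2=v(\fd_{n-1})-v(\fd_n)+v(\fd_{n+1})$, which gives the formula of the theorem. Finally, if $t$ is the original number of generators, then $\mu_i=0$ for $i\geq t$. So $v(\fd_k)=v(\fd_\infty)$ for all $k\geq t-1$, and $\sI(I_n^s)\cap R=\sI(\fd_\infty^s)$ for all $n\geq t$.
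\end{proof}

We return to arbitrary codimension, and show that there is only one value at which the sequence of thresholds can stop.

\begin{proposition}\label{stop}
Suppose $\lct(A_{n+k},Y_{n+k})=\lct(A_n,Y_n)=\theta<c$. Let $\fd_k(Y_n)\subseteq R_n$ be the ideal $\fd_k$ attached to $Y_n$. Then $\lct(\fd_k(Y_n))=\theta$. Consequently, if the sequence $\lct(A_n,Y_n)$ is eventually constant, its limit is $\min\{c,\lct(\fd_\infty)\}$.
\end{proposition}

\begin{proof}
Let $w$ be a divisorial valuation computing $\lct(A_{n+k},Y_{n+k})$, and let $w_j$ be its restriction to $R_j$. Put
$$F_j=\ld(w_j)-\theta\,w(I_j),\qquad\kappa_j=\ld(w_{j+1})-\ld(w_j)\geq0.$$
Proposition \ref{lower}, applied to $Y_j$, gives $\kappa_j\geq c\,(w(I_{j+1})-w(I_j))$. Hence $F_{j+1}-F_j\geq(1-\theta/c)\kappa_j$. Since $F_n\geq0$ and $F_{n+k}=0$, we get $F_n=0$ and $\kappa_j=0$ for $n\leq j<n+k$. By Lemma \ref{val}(2), $w$ is the Gauss extension of $w_n$. So $w_n$ is divisorial, and $\ld(w_n)=\theta\,w(I_{n+k})=\theta\,w_n(\fd_k(Y_n))$. As $I_n\subseteq\fd_k(Y_n)$, the first assertion follows.

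The inclusion $I_n\subseteq\fd_\infty R_n$ gives $\lct(A_n,Y_n)\leq\min\{c,\lct(\fd_\infty)\}$ for all $n$. On the other hand, $I_n$ is linked to $IR_n$ in $n$ steps. So Lemma \ref{special} gives $\fd_\infty R_n\subseteq\fd_k(Y_n)$ for large $k$. If the sequence is constant from the $n$-th term on, with value $\theta<c$, we conclude that $\lct(\fd_\infty)\leq\theta$.
\end{proof}

The next proof follows the degrees of generators along a chain of links, as in the criterion of Huneke and Ulrich for an ideal not to be linked to a complete intersection \cite[5.13]{HU87}. The description of such degrees by Weyl groups, due to Guerrieri, Ni and Weyman \cite{GNW}, guided the construction, although it is not used. The point is that for $c\geq3$ one can keep the value of every $I_n$ at least $1$ with weights whose sum over \emph{all} the variables is finite.

\begin{proof}[{\bf Proof of Theorem \ref{three}}]
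We may assume $\epsilon\leq\lct(A,X)$. Put
$$a_n=(c-1)^{1-n}\quad(n\geq1),\qquad D_0=0,\qquad D_n=a_1+\dots+a_n.$$

\begin{claim}\label{degrees}
There are compatible $\nQ$-gradings of the rings $R_n$, with $R$ in degree zero, and generating sets of the ideals $I_n$, with the following properties. The $t_n$ generators of $I_n$ are homogeneous of degree at least $D_n$. The entries of $U^n$ have degree at most $a_n$. Finally, $t_{n+1}=t_{n-1}+c$ for $n\geq1$.
\end{claim}

\textit{Proof of Claim \ref{degrees}.} Suppose the generators $f^n_j$ of $I_n$ have been chosen. Set
$$\deg U^{n+1}_{ij}=D_{n+1}-\deg f_j^n\leq a_{n+1}.$$
These degrees may be negative. Every entry of $\alpha^{n+1}$ is then homogeneous of degree $D_{n+1}$. The generators of $I_0$ have degree $0$. Those of $I_1$ given by Lemma \ref{pairing}(3) have degree $1$ or $c$.

Let $n\geq1$. Since $(\alpha^n):I_n=I_{n-1}R_n$, Lemma \ref{pairing}(2) shows that $E(I_n)$ is generated by elements $\xi_j$, $1\leq j\leq t_{n-1}$, such that $f_j^{n-1}$ represents $\langle\xi_j,\alpha^n\rangle$. Using a graded free resolution, we see that for a homogeneous tuple $\beta$ the map $\xi\mapsto\langle\xi,\beta\rangle$ is homogeneous of degree $\sum\deg\beta_i$. Hence $I_{n+1}$ is generated by $\alpha^{n+1}$ and by homogeneous representatives of the $\langle\xi_j,\alpha^{n+1}\rangle$. These have degree
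$$\deg f_j^{n-1}+cD_{n+1}-cD_n\geq D_{n-1}+c\,a_{n+1}=D_{n+1},$$
where the last equality uses $(c-1)a_{n+1}=a_n$. A representative which happens to be zero is assigned the degree on the left. This proves the claim.

\medskip
The matrix $U^k$ has $c\,t_{k-1}$ entries, and $t_k$ grows linearly. Since $c\geq3$, the series
$$C=\sum_{k\geq1}c\,t_{k-1}a_k$$
converges. Choose integers $N,M\geq1$ such that
$$\epsilon':=\frac{3C}{M}+\sum_{k>N}c\,t_{k-1}a_k<\epsilon.$$
For each entry $T$ of $U^1,\dots,U^N$ take three new variables $x_T,y_T,z_T$. Let $R'$ be the polynomial ring over $R$ in all of these, and define an $R$-algebra map
$$R_N\longrightarrow R',\qquad T\longmapsto x_T^M+y_T^M+z_T^M.$$
The function $x^M+y^M+z^M$ on $\nA^3$ is flat with geometrically integral fibers. So the same holds for $A\times\nA^l=\Spec R'\to A_N$. Let $X'$ be the inverse image of $Y_N$. It is integral of codimension $c$. By flatness, the chain $Y_0,\dots,Y_N$ pulls back to a chain of geometric links from $X\times\nA^l$ to $X'$. Again by flatness, the $n$-th generic link of $X'$ is defined by the extension $I'_n$ of $I_{N+n}$ to $R'[U^{N+1},\dots,U^{N+n}]$.

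On this ring consider the monomial valuation $w$, trivial on $R$, with the following weights. If $T$ is an entry of $U^k$ with $k\leq N$, then $x_T,y_T,z_T$ have weight $a_k/M$. The entries of $U^k$ with $k>N$ have weight $a_k$. This is a rational multiple of a divisorial valuation. Its log discrepancy is the sum of the weights, so $\ld(w)\leq\epsilon'$.

For every $k\leq N+n$, the image of an entry of $U^k$ has value $a_k$, which is at least the degree of that entry. Hence the image of a homogeneous element of $R_{N+n}$ has value at least the degree of that element. Claim \ref{degrees} gives $w(I'_n)\geq D_{N+n}\geq1$. Therefore $\lct(I'_n)\leq\epsilon'$ for all $n$, which proves (1).

By Lemma \ref{special}, the ideal $\fd_\infty(X')$ contains $IR'$. Thus
$$\min\{c,\lct(\fd_\infty(X'))\}\geq\lct(A,X)\geq\epsilon>\epsilon'.$$
By Proposition \ref{stop}, the nondecreasing sequence $\lct(I'_n)$ is not eventually constant. This proves (2).
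\end{proof}

\begin{corollary}
For every $c\geq3$ there is a Cohen--Macaulay subvariety of codimension $c$ in an affine space which is linked in finitely many steps to a linear subspace, and none of whose generic links $Y_n$, $n\geq1$, has rational singularities.
\end{corollary}

\begin{proof}
Apply Theorem \ref{three} to the origin in $\nA^c$, with $\epsilon=1$. Linkage preserves the Cohen--Macaulay property \cite{PS}. By \cite[Corollary 3.4]{Niu} and Ein's Lemma in that paper, $Y_n$ has rational singularities if and only if $Y_{n-1}$ is Cohen--Macaulay and $\lct(A_{n-1},Y_{n-1})>c-1$. The last inequality never holds here.
\end{proof}

Kim, Miller and Niu asked whether $\lct(A_1,Y_1)=\lct(A,X)$ implies the same equality for all the $Y_n$ \cite[Question 4.5(a)]{KMN}. The answer also depends on the codimension.

\begin{corollary}
If $c=2$ and $\lct(A_1,Y_1)=\lambda$, then $\lct(A_n,Y_n)=\lambda$ for all $n$.
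\end{corollary}

\begin{proof}
We may assume $\lambda<2$, so that $\delta=\lambda$ by Corollary \ref{cor}. A valuation $v$ computing $\delta$ then satisfies $v(\fd)=v(I)$. By \eqref{values} we get $\mu_1=0$, so all the $\mu_i$ vanish and $v(\fd_n)=v(I)$ for all $n$. The Gauss extension of $v$ shows that $\lct(A_n,Y_n)\leq\lambda$.
\end{proof}

\begin{example}
Let $c\geq3$ and $c+2\leq d\leq e$. In $R=\nC[x_1,\dots,x_d]$ take general forms $y_1,\dots,y_{c-2}$ of degree $e$, and a $2\times3$ matrix of general forms of degree $e$. Let $I$ be generated by the $y_i$ and the three maximal minors. It is reduced and Cohen--Macaulay of height $c$, and the minimal resolution of $R/I$ ends with $R(-(c+1)e)^2$.

Any $c$ of the generators have total degree at least $(c+2)e$. So the coefficients of the forms $g_k$ in Lemma \ref{pairing}(3) have degree at least $e$, and $\delta\leq d/e$. Also $\lambda\geq\lct(y_1)=d/e$. Hence $\lct(A_1,Y_1)=\lambda=d/e$ by Corollary \ref{cor}. On the other hand, the $y_i$ and two of the minors link $I$ to a complete intersection, which is linked to $R$. Thus $\fd_2=R$, and Proposition \ref{stop} gives $\lct(A_2,Y_2)>\lambda$.
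\end{example}

\end{document}
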